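\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\non}{\rightsquigarrow}

\begin{document}
\title{Kernels and Related Problems in Reflexive Interval Digraphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{kernel} of a digraph is an independent set that contains an out-neighbour of every vertex outside it. Francis, Hell and Jacob showed that several kernel and domination problems are tractable on reflexive interval digraphs. Their algorithms for these problems start from an interval representation, and take $O(n(n+m))$ time for minimum and maximum kernels. We solve all of the problems in $O(n+m)$ time from the adjacency lists alone. The algorithms allow vertex weights and apply to the strictly larger class of reflexive digraphs of Ferrers dimension at most two, which we also recognize in linear time.

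We then study directed umbrella-free (DUF) digraphs, another superclass of the reflexive interval digraphs. Given a DUF-ordering, we find an optimal kernel in $O((n+m)^{1.186})$ time. The same bound holds for minimum weight independent domination in cocomparability graphs. Finally, we answer two questions of Francis, Hell and Jacob by showing that the recognition of DUF-digraphs and the minimum absorbing set problem on them are both NP-complete. For the latter we give an $n^{O(1/\varepsilon)}$ time approximation scheme, in which the order of the exponent is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a digraph. A set $S\subseteq V$ is \emph{independent} if no arc joins two distinct members of $S$. It is \emph{absorbing} if each vertex outside $S$ has an out-neighbour in $S$, and \emph{dominating} if each vertex outside $S$ has an in-neighbour in $S$. An independent absorbing set is a \emph{kernel}, and an independent dominating set is a \emph{solution}. The problems {\sc Min-Kernel} and {\sc Max-Kernel} ask for a smallest and a largest kernel. The problems {\sc Absorbing-Set} and {\sc Dominating-Set} ask for a smallest set of the named kind, and {\sc Independent-Set} asks for a largest independent set.

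We call $G$ an \emph{interval digraph} if there are intervals $S_u,T_u$ ($u\in V$) such that $(u,v)\in E$ exactly when $S_u$ meets $T_v$. A digraph is \emph{reflexive} if it has all loops. Francis, Hell and Jacob~\cite{FHJ} proved that the problems above are hard on interval digraphs and tractable on reflexive ones. For a reflexive interval digraph with $n$ vertices and $m$ non-loop arcs, they solve {\sc Independent-Set} in linear time. Given an interval representation, they also find some kernel and solve {\sc Absorbing-Set} and {\sc Dominating-Set} in linear time. For {\sc Min-Kernel} and {\sc Max-Kernel} their bound is $O(n(n+m))$, or $O(n^2)$ on the subclass of adjusted interval digraphs. The fastest algorithm we know for finding an interval representation takes $O(nm)$ time~\cite{Rafiey}.

\medskip\noindent\textbf{Our results.}
We obtain linear time for every one of these problems, and we do not assume that a representation is given. Let $\F$ be the class of reflexive digraphs of Ferrers dimension at most two (Definition~\ref{def:F}). It properly contains the reflexive interval digraphs.

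\begin{theorem}\label{thm:main}
Let $G\in\F$, for example a reflexive interval digraph, be given by its adjacency lists and real vertex weights. Each of the following can be found in $O(n+m)$ time:
\begin{enumerate}
\item[(a)] a kernel, or a solution, of minimum or of maximum weight;
\item[(b)] an absorbing set, or a dominating set, of minimum weight, if the weights are nonnegative;
\item[(c)] an independent set of maximum weight.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the new ones. Part (c) follows from known results once the underlying graph is identified. The main step is to compute in linear time a representation that is weaker than an interval representation but is sufficient for these problems (Theorem~\ref{thm:rep}). To do so we cover $G$ by vertex sets whose \emph{squared} sizes sum to $O(n+m)$, and run a quadratic algorithm on each of them.

\medskip
A linear order of $V$ is a \emph{DUF-ordering}~\cite{FHJ} if, whenever $v$ lies strictly between $u$ and $w$ and $(u,w)\in E$, at least one of $(u,v)$ and $(v,w)$ is an arc. Here $u$ may come before or after $w$. A digraph with such an order is a \emph{DUF-digraph}. Reflexive interval digraphs are DUF-digraphs, and the $O(n(n+m))$ algorithm of~\cite{FHJ} needs only a DUF-ordering. That paper leaves open the complexity of recognizing DUF-digraphs and of {\sc Absorbing-Set} on them.

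\medskip\noindent\textbf{Our results.}
Given a DUF-ordering, we solve the weighted kernel problems in $O((n+m)^{1.186})$ time (Theorem~\ref{thm:dufkernel}). We show that both open problems are NP-complete (Theorems~\ref{thm:rec} and~\ref{thm:abs}), so part~(b) of Theorem~\ref{thm:main} has no polynomial-time analogue for DUF-digraphs unless $\mathrm{P}=\mathrm{NP}$. Given the ordering, {\sc Absorbing-Set} can still be approximated within a factor $1+\varepsilon$ in $n^{O(1/\varepsilon)}$ time (Theorem~\ref{thm:ptas}). The Exponential Time Hypothesis (ETH) rules out an exponent $o(1/\varepsilon)$.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:rep} constructs the representation, and Section~\ref{sec:alg} uses it to prove Theorem~\ref{thm:main}. The algorithms for DUF-digraphs are in Section~\ref{sec:duf} and the hardness results are in Section~\ref{sec:hard}. Section~\ref{sec:classes} compares the classes, and Section~\ref{sec:conc} lists what remains open.

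\subsection{Literature survey}

Interval digraphs were introduced by Das, Sen, Roy and West~\cite{DSRW}, who showed that they have Ferrers dimension at most two. M\"uller~\cite{Muller} recognized them in polynomial time, and Rafiey~\cite{Rafiey} in $O(nm)$ time. Prisner~\cite{Prisner} studied kernels in the subclass of interval nest digraphs. Jaffke, Kwon and Telle~\cite{JKT} solve a wide family of problems on reflexive interval digraphs, including those considered here, in polynomial time of higher degree.

The link between Ferrers dimension and the dimension of posets goes back to Cogis~\cite{Cogis}. Ma and Spinrad~\cite{MaS} recognize Ferrers dimension two in $O(n^2)$ time by computing neighbourhood containments and reducing to two-dimensional posets. We follow their plan. What we add is that, for reflexive digraphs, the poset has only $O(n+m)$ comparabilities and can be built in linear time. We use the theory of totally balanced matrices~\cite{HKS,Lubiw}. This theory already solves the covering problem behind Theorem~\ref{thm:main}(b) once a doubly lexical ordering is known, which costs $O((n+m)\log n)$ or $O(n^2)$ time~\cite{PT,Spinrad}.

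Kernels of symmetric digraphs are independent dominating sets of undirected graphs. For cocomparability graphs, a minimum one can be found in $O(n^3)$ time by Kratsch and Stewart~\cite{KS}, in $O(n(n+m))$ time by~\cite{FHJ}, and in the time of one $n\times n$ matrix product by Breu and Kirkpatrick (see~\cite{Breu}). Like these algorithms, ours regard a kernel as a path through its consecutive members. Our bound for this problem is never worse than the earlier ones, and it is better than all of them when $m=o(n^2)$.

\subsection{Notation}

Loops affect neither the problems nor DUF-orderings, so all our digraphs are reflexive. In particular $v$ belongs to its out-neighbourhood $N^+(v)$ and its in-neighbourhood $N^-(v)$. We put $N^-(S)=\bigcup_{v\in S}N^-(v)$, so $S$ is absorbing if and only if $N^-(S)=V$. For integers $i,j$, the set $[i,j]$ consists of the integers $x$ with $i\le x\le j$. Points of $\mathbb{R}^2$ are compared coordinatewise. We work on a word RAM, and adding or comparing two weights takes unit time.

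An ordering of an undirected graph is \emph{umbrella-free} if each vertex lying between the ends of an edge is adjacent to one of those ends. The graphs with such an ordering are the \emph{cocomparability graphs}. Every linear extension of a poset is an umbrella-free ordering of its incomparability graph. Every DUF-ordering is an umbrella-free ordering of the underlying graph.

\begin{theorem}[\cite{McS}]\label{thm:mcs}
An umbrella-free ordering of a cocomparability graph can be found in linear time. Given all comparabilities of a poset of dimension at most two, two linear orders whose intersection is the poset can be found in time linear in the number of elements and comparabilities.
\end{theorem}

\section{Ferrers representations}\label{sec:rep}

\begin{definition}\label{def:F}
A \emph{Ferrers representation} of $G$ assigns reals $a_v,b_v,c_v,d_v$ to each vertex $v$ so that, for all $u,v\in V$,
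\begin{equation}\label{eq:rep}
(u,v)\in E\iff a_v\le b_u\ \text{ and }\ c_u\le d_v .
\end{equation}
The class $\F$ consists of the reflexive digraphs that have one.
\end{definition}

Reflexivity says that $a_v\le b_v$ and $c_v\le d_v$. An interval representation is the special case $S_v=[c_v,b_v]$, $T_v=[a_v,d_v]$. In terms of the points $\sigma_u=(c_u,-b_u)$ and $\tau_v=(d_v,-a_v)$, condition~\eqref{eq:rep} reads $\sigma_u\le\tau_v$. The class $\F$ is closed under taking induced subdigraphs. It is also closed under reversing all arcs, as we see by replacing $(\sigma,\tau)$ with $(-\tau,-\sigma)$.

Given a representation, write $u\prec v$ if $b_u<a_v$ and $d_u<c_v$. This is a strict partial order.

\begin{lemma}\label{lem:order}
Distinct vertices of $G\in\F$ are nonadjacent if and only if they are comparable under $\prec$. Hence the underlying graph of $G$ is a cocomparability graph.
\end{lemma}
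\begin{proof}
Nonadjacency of $u$ and $v$ means
\[
(b_u<a_v\text{ or }d_v<c_u)\quad\text{and}\quad(b_v<a_u\text{ or }d_u<c_v).
\]
By reflexivity, $b_u<a_v$ excludes $b_v<a_u$, and $d_v<c_u$ excludes $d_u<c_v$. The two remaining combinations are $u\prec v$ and $v\prec u$.
\end{proof}

\subsection{A decomposition of cocomparability graphs}

Let $H$ be a graph with at most $m$ edges and umbrella-free ordering $1,\dots,n$. Let $\delta(v)$ be the degree of $v$, and put
\[
J_v=[\,v-\delta(v)-1,\ v+\delta(v)+1\,].
\]
Vertices $u,v$ are \emph{close} if $J_u\cap J_v\ne\emptyset$, that is, if $|u-v|\le\delta(u)+\delta(v)+2$. A \emph{cluster} is a nonempty set of pairwise close vertices. The observation in part (a) below is familiar from bandwidth bounds for cocomparability graphs (cf.~\cite{KKM}).

\begin{lemma}\label{lem:bags}
\begin{enumerate}
\item[(a)] If each vertex strictly between $u$ and $v$ is adjacent to $u$ or $v$, then $u$ and $v$ are close. In particular, adjacent vertices are close.
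\item[(b)] The number $M$ of unordered pairs of distinct close vertices is at most $4n+8m$, and these pairs can be listed in $O(n+m)$ time.
\item[(c)] In $O(n+m)$ time we can find at most $n$ pairs of vertex sets $A_i\subseteq B_i$ such that $\sum_i|B_i|^2=O(n+m)$ and, for each cluster $Z$, exactly one index $i$ has $Z\subseteq B_i$ and $Z\not\subseteq A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At most $\delta(u)+\delta(v)$ vertices lie between $u$ and $v$.

(b) If $u,v$ are close and $\delta(u)\le\delta(v)$, then $|u-v|\le2\delta(v)+2$. So it suffices to inspect $4\delta(v)+4$ candidates for each $v$.

(c) Bucket sort the vertices as $v_1,\dots,v_n$ by the left end of $J_v$. Let $A(q)$ be the set of vertices $v_p$ with $p<q$ that are close to $v_q$. Their intervals all contain the left end of $J_{v_q}$, so $A(q)\cup\{v_q\}$ is a cluster. Also,
\begin{equation}\label{eq:mono}
\text{if $p<q\le q'$ and $v_p$ is close to $v_{q'}$, then $v_p\in A(q)$.}
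\end{equation}
Start with $q_1=1$. As long as $q_i\le n$, define
\begin{gather*}
A_i=A(q_i),\qquad q_{i+1}=\min\{q_i+|A_i|+1,\ n+1\},\\
C_i=\{v_q:q_i\le q<q_{i+1}\},\qquad B_i=A_i\cup C_i .
\end{gather*}
The sets $C_i$ partition the vertices. By~\eqref{eq:mono}, a cluster $Z$ satisfies $Z\subseteq B_i$ and $Z\not\subseteq A_i$ exactly when its last member in the list $v_1,\dots,v_n$ lies in $C_i$.

To bound $\sum_i|A_i|^2$, we charge $|A_i|$ to each pair $(x,i)$ with $x\in A_i$. Suppose first that $A_{i+1}$ exists and contains $x$. Then by~\eqref{eq:mono} $x$ is close to all $|A_i|+1$ members of $C_i$. A close pair arises in this way at most once, since its later member determines $i$. These charges therefore total at most $M$.

Otherwise, by~\eqref{eq:mono}, $i$ is the last index with $x\in A_i$, so this case occurs at most once for each $x$. As $A_i\cup\{v_{q_i}\}$ is a cluster, $x$ is close to at least $|A_i|$ other vertices. These charges total at most $2M$.

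Thus $\sum_i|A_i|^2\le3M$. Since $|B_i|\le2|A_i|+1$, we get $\sum_i|B_i|^2\le24M+2n$. All the sets can be read from the list in (b).
\end{proof}

We call the sets $B_i$ \emph{bags}. Suppose that $H$ is the underlying graph of a digraph $G$. List the triples $(u,v,i)$ with $u,v\in B_i$, and radix sort them together with the arcs and the close pairs. This produces, in $O(n+m)$ time, the adjacency matrices of all the digraphs $G[B_i]$, with a pointer from each entry to the corresponding arc or close pair if there is one.

\subsection{Computing a representation}

For vertices $u,v$ we need to test the statements
\begin{equation}\label{eq:tests}
\{u\}\times N^+(v)\subseteq E,\qquad
N^-(u)\times\{v\}\subseteq E,\qquad
N^-(u)\times N^+(v)\subseteq E .
\end{equation}
A $0/1$ matrix is \emph{totally balanced} if no submatrix is the incidence matrix of a cycle of length at least three. It is \emph{$\Gamma$-free} if it has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ with rows and columns in this order.

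\begin{theorem}[\cite{Lubiw,Spinrad}]\label{thm:gamma}
The rows and the columns of a totally balanced $k\times k$ matrix can be permuted, in $O(k^2)$ time, so that the matrix becomes $\Gamma$-free.
\end{theorem}

\begin{lemma}\label{lem:dense}
Let $G\in\F$ have $k$ vertices. From its adjacency matrix, the statements~\eqref{eq:tests} can be decided for all pairs $u,v$ in $O(k^2)$ total time.
\end{lemma}
\begin{proof}
The matrix is totally balanced. Indeed, suppose that it has a cycle submatrix, and choose a column $v$ of this submatrix with $d_v$ least. The two rows $u,u'$ with a $1$ in column $v$ satisfy $c_u,c_{u'}\le d_w$ for all columns $w$ of the submatrix. Within the submatrix their supports are therefore determined by $b_u$ and $b_{u'}$, and so are nested. Both supports have size two, so they are equal, which is impossible in a cycle of length at least three.

Apply Theorem~\ref{thm:gamma}. Record the first $1$ and the suffix sums of each row and each column. Given $u,v$, let $w$ be the first column in $N^+(v)$ and let $x$ be the first row in $N^-(u)$.

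If $(u,w)\notin E$, the first statement is false. Otherwise rows $u$ and $v$ both have a $1$ in column $w$, so by $\Gamma$-freeness their supports from column $w$ onwards are nested. The statement is then true exactly when row $u$ has at least as many $1$s from column $w$ onwards as row $v$. This is a constant-time test. The second statement is symmetric.

A $\Gamma$-free matrix whose first row and first column consist of $1$s has no $0$. So the third statement holds if and only if $\{x\}\times N^+(v)\subseteq E$ and $N^-(u)\times\{w\}\subseteq E$. These are instances of the first two.
\end{proof}

\begin{lemma}\label{lem:sparse}
Given the adjacency lists of $G\in\F$, the statements~\eqref{eq:tests} can be decided for all $(u,v)\in E$, including loops, in $O(n+m)$ total time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order} and Theorem~\ref{thm:mcs} we can find an umbrella-free ordering of the underlying graph. Apply Lemma~\ref{lem:bags} to it. Each statement has the form $X\times Y\subseteq E$, where $u\in X\subseteq N^-(u)$ and $v\in Y\subseteq N^+(v)$. We claim that it holds if and only if
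\begin{enumerate}
\item[(i)] every vertex of $X$ is close to every vertex of $Y$, and
\item[(ii)] $(X\cap B)\times(Y\cap B)\subseteq E$ for every bag $B$ containing $u$ and $v$.
\end{enumerate}
Both conditions are necessary, the first by Lemma~\ref{lem:bags}(a). Conversely, assume that they hold, and let $x\in X$ and $y\in Y$. The vertices $x,u$ are equal or adjacent, and so are $v,y$. The other four pairs among $x,u,v,y$ are close by (i). Hence $\{x,u,v,y\}$ is a cluster and lies in a bag. Now (ii) gives $(x,y)\in E$, which proves the claim.

For each of the sets $\{v\}$, $N^+(v)$ and $N^-(v)$, precompute the largest left end and the smallest right end of the intervals $J_x$ of its members. Condition (i) then takes two comparisons. For a fixed bag $B$, condition (ii) is the same statement from~\eqref{eq:tests} in the digraph $G[B]\in\F$. By Lemma~\ref{lem:dense}, all instances of (ii) are decided in $O(\sum_i|B_i|^2)=O(n+m)$ time.
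\end{proof}

\begin{theorem}\label{thm:rep}
Given the adjacency lists of a reflexive digraph $G$, we can decide in $O(n+m)$ time whether $G\in\F$. If so, we can find in the same time a Ferrers representation with values in $[1,2n]$.
\end{theorem}
\begin{proof}
Suppose first that $G\in\F$. Define
\[
D(u)=\{x:N^+(u)\subseteq N^+(x)\}=\bigcap_{w\in N^+(u)}N^-(w),
\]
and note that $u\in D(u)\subseteq N^-(u)$. Let $\Pi$ be the family of all sets $D(u)$ and $N^-(u)$, ordered by inclusion.

We show that $\Pi$ has dimension at most two. Fix any representation $(\sigma,\tau)$. Each $X\in\Pi$ is a nonempty intersection of in-neighbourhoods, so it has the form $\{x:\sigma_x\le p\}$ for some point $p$. We may take $p$ to be the coordinatewise maximum $p(X)$ of the points $\sigma_x$, $x\in X$. Then $X\subseteq Y$ if and only if $p(X)\le p(Y)$. Thus $\Pi$ embeds in $\mathbb{R}^2$, as required.

The definitions give
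\begin{align*}
D(u)\subseteq N^-(v)&\iff(u,v)\in E,\\
D(u)\subseteq D(v)&\iff\{u\}\times N^+(v)\subseteq E,\\
N^-(u)\subseteq N^-(v)&\iff N^-(u)\times\{v\}\subseteq E,\\
N^-(u)\subseteq D(v)&\iff N^-(u)\times N^+(v)\subseteq E.
\end{align*}
By reflexivity, each of these conditions implies $(u,v)\in E$. So there are at most $4(n+m)$ inclusions, and Lemma~\ref{lem:sparse} lists them in linear time without forming the sets $D(u)$. Contracting strong components identifies equal sets and yields $\Pi$ with all its comparabilities.

Theorem~\ref{thm:mcs} now gives two linear orders whose intersection is $\Pi$. Let $\sigma'_u$ be the pair of ranks of $D(u)$ in these orders, and $\tau'_v$ the pair of ranks of $N^-(v)$. By the first equivalence, $(u,v)\in E$ if and only if $\sigma'_u\le\tau'_v$. This is a Ferrers representation. Its values $a_v,b_v$ lie in $[-2n,-1]$, and we add $2n+1$ to them.

For an arbitrary reflexive $G$, run this algorithm, and reject if it fails or exceeds its linear time bound. It remains to verify the output. First check that all $n+m$ arcs satisfy the right side of~\eqref{eq:rep}. Then count the pairs that satisfy it, as follows. Keep the vertices $u$ in a doubly linked list sorted by decreasing $b_u$. For each $v$ in order of decreasing $d_v$, delete the vertices with $c_u>d_v$ and read the prefix of the list with $b_u\ge a_v$. Reject as soon as the count exceeds $n+m$, and accept otherwise. This takes linear time.
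\end{proof}

\section{Algorithms for reflexive interval digraphs}\label{sec:alg}

In this section $G\in\F$ has the representation given by Theorem~\ref{thm:rep}, and $w(v)$ is the weight of $v$. Since $\F$ is closed under reversal, the statements about solutions and dominating sets follow from those about kernels and absorbing sets.

\subsection{Kernel}

The argument for kernel-perfectness in~\cite{FHJ,Prisner} carries over to $\F$.

\begin{lemma}\label{lem:exists}
Every $G\in\F$ has a kernel.
\end{lemma}
\begin{proof}
We use induction on $n$, the empty digraph being trivial. Choose $z$ with $b_z$ least, and let $K$ be a kernel of $G-N^-(z)$. If $z$ has no out-neighbour in $K$, then $K\cup\{z\}$ is a kernel of $G$. Otherwise let $x\in K\cap N^+(z)$. As $(x,z)\notin E$ and $a_z\le b_z\le b_x$, we have $d_z<c_x$. Every $y\in N^-(z)$ now satisfies $a_x\le b_z\le b_y$ and $c_y\le d_z<c_x\le d_x$. So $(y,x)\in E$, and $K$ is a kernel of $G$.
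\end{proof}

\subsection{Minimum and maximum weight kernels}

Add two vertices $\alpha,\beta$ of weight zero. Give $\alpha$ four values equal to $0$, and give $\beta$ four values equal to $2n+1$. The new vertices are isolated, so they belong to every kernel of the enlarged digraph, and deleting them gives the kernels of $G$. Call a pair $(i,j)$ a \emph{step} if $i\prec j$ and no vertex $v$ has both $d_i<c_v$ and $b_v<a_j$.

\begin{lemma}\label{lem:steps}
The kernels of the enlarged digraph are exactly the vertex sets of the paths of steps from $\alpha$ to $\beta$. There are $O(n+m)$ steps.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, the independent sets containing $\alpha$ and $\beta$ are the chains $\alpha=k_0\prec k_1\prec\dots\prec k_r=\beta$. All four values increase along such a chain.

Suppose that $(k_p,k_{p+1})$ is not a step, as witnessed by $v$. Then $d_{k_q}<c_v$ for $q\le p$, and $b_v<a_{k_q}$ for $q>p$. So $N^+(v)$ misses the chain, and the chain is not a kernel.

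Conversely, suppose that $N^+(v)$ misses the chain. Then $v\ne\alpha,\beta$, and the largest $p$ with $d_{k_p}<c_v$ exists and is less than $r$. Since $c_v\le d_{k_{p+1}}$ and $(v,k_{p+1})\notin E$, we have $b_v<a_{k_{p+1}}$. So $(k_p,k_{p+1})$ is not a step.

Finally, order the vertices by a linear extension of $\prec$. If $(i,j)$ is a step, then no $v$ satisfies $i\prec v\prec j$, so each vertex between $i$ and $j$ is adjacent to one of them. By Lemma~\ref{lem:bags}(a) and (b), there are $O(n+m)$ such pairs.
\end{proof}

For $j\ne\alpha$ put $h(j)=\max\{c_v:b_v<a_j\}$. All these numbers are found in $O(n)$ time by taking prefix maxima in order of $b$. The pair $(i,j)$ is a step if and only if
\begin{equation}\label{eq:step}
h(j)\le d_i<c_j\quad\text{and}\quad b_i<a_j .
\end{equation}
Bucket sort the vertices by $d$. For fixed $j$, the vertices $i$ that satisfy the first condition form a segment of this list, which we locate by table look-up and then scan. If a scanned vertex $i$ fails the second condition, then $a_j\le b_i$ and $c_i\le d_i<c_j\le d_j$, so $(i,j)\in E$. Thus each scanned pair is a step or an arc, and all steps are listed in $O(n+m)$ time.

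The steps form an acyclic digraph, which has a path from $\alpha$ to $\beta$ by Lemma~\ref{lem:exists}. Put $f(\alpha)=0$, and compute in order of increasing $a_j$
\[
f(j)=w(j)+\min\{f(i):(i,j)\text{ is a step}\},\qquad\text{where }\min\emptyset=\infty .
\]
Then $f(\beta)$ is the minimum weight of a kernel, and tracing the minima back from $\beta$ gives such a kernel. Negating the weights handles the maximum. This proves Theorem~\ref{thm:main}(a).

\begin{remark}
If an interval or Ferrers representation is supplied, the time can also be bounded by $O(n\log n)$, however large $m$ is. Keep a range-minimum tree on the vertices sorted by $d$. Before treating $j$, insert $f(i)$ for each remaining $i$ with $b_i<a_j$. These values are already known, because $a_i\le b_i$. By~\eqref{eq:step}, one range query then gives $f(j)$.
\end{remark}

\subsection{Minimum absorbing set}

Assume that the weights are nonnegative. A set $S$ is absorbing if and only if every point $\sigma_u$ lies below some $\tau_v$ with $v\in S$. It suffices to check this for the maximal points among the $\sigma_u$. By bucket sorting we list them, without repetition, as $\sigma_{u_1},\dots,\sigma_{u_k}$, with the first coordinate increasing and the second decreasing.

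For each $v$, the set $\{i:\sigma_{u_i}\le\tau_v\}$ is an interval of indices. If it is nonempty, we find its least element $\lambda(v)$ by scanning $N^-(v)$. Let $g(i)$ be the least weight of a set $S$ with $u_1,\dots,u_i\in N^-(S)$. Such a set contains some $v\in N^+(u_i)$, and among $u_1,\dots,u_i$ this vertex absorbs exactly $u_{\lambda(v)},\dots,u_i$. Hence
\[
g(0)=0,\qquad g(i)=\min_{v\in N^+(u_i)}\bigl(w(v)+g(\lambda(v)-1)\bigr).
\]
So $g(k)$ and a set attaining it are found in $O(n+m)$ time. This proves Theorem~\ref{thm:main}(b).

\subsection{Maximum independent set}

K\"ohler and Mouatadid~\cite{KM} find a maximum weight independent set of a cocomparability graph in linear time. After discarding the vertices of negative weight, Lemma~\ref{lem:order} therefore gives Theorem~\ref{thm:main}(c).

\section{Algorithms for DUF-digraphs}\label{sec:duf}

In this section $V=[1,n]$, and the natural order is a given DUF-ordering.

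\subsection{Minimum and maximum weight kernels}

Fix $\mu\ge2$ such that two $k\times k$ matrices with entries $0$ and $1$ can be multiplied over the integers in $O(k^\mu)$ time. We may take $\mu=2.372$~\cite{VXXZ}. A recent preprint~\cite{OAI} asserts that the matrix multiplication exponent is at most $9/4$, which would lower the exponent below to $9/8+\varepsilon$.

\begin{theorem}\label{thm:dufkernel}
Given a DUF-ordering of a vertex-weighted digraph, in $O((n+m)^{\mu/2})$ time we can find a kernel of minimum or maximum weight, or report that there is no kernel.
\end{theorem}
\begin{proof}
Add isolated vertices $0$ and $n+1$ of weight zero. Following~\cite{FHJ}, call $(i,j)$ a \emph{step} if $i<j$, the two vertices are nonadjacent, and $[i+1,j-1]\subseteq N^-(i)\cup N^-(j)$.

The kernels are again the paths of steps from $0$ to $n+1$. Such a path is absorbing, and it is independent because the ordering is umbrella-free. Conversely, let $i<j$ be consecutive members of a kernel $K$, and let $i<v<j$. Some $k\in K$ is an out-neighbour of $v$. If $k>j$, then $(j,k)\notin E$ forces $(v,j)\in E$. If $k<i$, then $(i,k)\notin E$ forces $(v,i)\in E$. Hence $(i,j)$ is a step.

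Apply Lemma~\ref{lem:bags}. Every step is a close pair. For a close pair $i<j$, let $x(i,j)$, $y(i,j)$ and $z(i,j)$ count the vertices of $[i+1,j-1]$ that lie in $N^-(i)$, in $N^-(j)$, and in both. The pair is a step if and only if it is nonadjacent and $x+y-z=j-i-1$. All values of $x$ and $y$ are found in linear time, by merging the sorted list of in-neighbours of each vertex with the sorted list of vertices close to it.

For $W\subseteq[0,n+1]$, define $W\times W$ matrices $L$ and $R$ with entries $0$ and $1$ by
\[
L_{iv}=1\iff i<v\text{ and }(v,i)\in E,\qquad
R_{vj}=1\iff v<j\text{ and }(v,j)\in E .
\]
Put $z_W(i,j)=(LR)_{ij}$ if $i,j\in W$, and $z_W(i,j)=0$ otherwise. If $i,j$ are close and $v$ is counted by $z(i,j)$, then $\{i,v,j\}$ is a cluster. By Lemma~\ref{lem:bags}(c),
\[
z(i,j)=\sum_p\bigl(z_{B_p}(i,j)-z_{A_p}(i,j)\bigr).
\]
Two matrix products per bag therefore give all values of $z$. The time is of order
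\[
\sum_p|B_p|^\mu\le\Bigl(\sum_p|B_p|^2\Bigr)^{\mu/2}=O((n+m)^{\mu/2}).
\]
It remains to find an optimal path in an acyclic digraph with $O(n+m)$ arcs.
\end{proof}

Replacing each edge of a cocomparability graph by two opposite arcs turns an umbrella-free ordering into a DUF-ordering. So Theorems~\ref{thm:mcs} and~\ref{thm:dufkernel} give the following.

\begin{corollary}
A minimum weight independent dominating set of a cocomparability graph can be found in $O((n+m)^{\mu/2})$ time.
\end{corollary}

\begin{remark}
There is an obstacle to making Theorem~\ref{thm:dufkernel} linear. Given $k\times k$ Boolean matrices $P,Q$, take three complete digraphs $X<Y<Z$ on $k$ vertices each. Add the arc $(y,x)$ when $P_{xy}=0$, and the arc $(y,z)$ when $Q_{yz}=0$. The order is a DUF-ordering, and there is a kernel of size two if and only if the Boolean product $PQ$ has a zero entry. A linear algorithm would test this in $O(k^2)$ time.
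\end{remark}

\subsection{Minimum absorbing set}

As in Baker's method~\cite{Baker}, we cut an optimal set into small pieces. The point is that two extra vertices repair each cut.

\begin{theorem}\label{thm:ptas}
Given a DUF-ordering and an integer $r\ge1$, an absorbing set of size at most $1+2/r$ times the minimum can be found in $n^{r+O(1)}$ time.
\end{theorem}
\begin{proof}
Consider the $O(n^3)$ sets $[1,x]\cup[p+1,y-1]$ with $0\le x\le p<y\le n+1$. They include $\emptyset$ and $V$. Draw an arc from one such set $U$ to another $U'$ if $U'\subseteq U\cup N^-(Z)$ for some set $Z$ of at most $r+2$ vertices. Label the arc with a smallest such $Z$, and give it cost $|Z|$. This digraph can be built in $n^{r+O(1)}$ time. The union of the labels on a path from $\emptyset$ to $V$ is absorbing, and we output this union for a cheapest path.

Let $S$ be a minimum absorbing set and let $q=\lceil|S|/r\rceil$. It suffices to find a walk from $\emptyset$ to $V$ of cost at most $|S|+2(q-1)$, since $q-1<|S|/r$. Choose $0=p_0<\dots<p_q=n$ so that each set $S_j=S\cap[p_{j-1}+1,p_j]$ has at most $r$ members. For $j\in[0,q]$ define:
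\begin{itemize}
\item $x_j$, the last vertex of $[1,p_j]$ with no out-neighbour in $S\cap[p_j+1,n]$, or $0$ if there is none;
\item $y_j$, the first vertex of $[p_j+1,n]$ with no out-neighbour in $S\cap[1,p_j]$, or $n+1$ if there is none.
\end{itemize}
Put $U_j=[1,x_j]\cup[p_j+1,y_j-1]$, so that $U_0=\emptyset$ and $U_q=V$. For $j\in[1,q]$, let $Z_j$ consist of $S_j$, the vertex $x_j$ if $j<q$ and $x_j\ne0$, and the vertex $y_{j-1}$ if $j>1$ and $y_{j-1}\ne n+1$. Then $|Z_j|\le r+2$ and $\sum_j|Z_j|\le|S|+2(q-1)$. We must show that $U_j\setminus U_{j-1}\subseteq N^-(Z_j)$.

Let $v\in U_j\setminus U_{j-1}$ have no out-neighbour in $S_j$. Put $S^-=S\cap[1,p_{j-1}]$ and $S^+=S\cap[p_j+1,n]$. We claim that at least one of the following holds:
\begin{enumerate}
\item[(i)] $v\le x_j$ and $v$ has an out-neighbour in $S^+$;
\item[(ii)] $v\ge y_{j-1}$ and $v$ has an out-neighbour in $S^-$.
\end{enumerate}
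If $v\le p_{j-1}$, then $x_{j-1}<v\le x_j$, and the definition of $x_{j-1}$ gives (i). If $v>p_j$, then $y_{j-1}\le v<y_j$, and the definition of $y_j$ gives (ii). In the remaining case $y_{j-1}\le v\le x_j$, and (i) or (ii) holds because $S$ is absorbing.

In case (i) we have $j<q$. Let $s\in S^+\cap N^+(v)$. Then $(x_j,s)\notin E$ and $v<x_j<s$, so the DUF property gives $(v,x_j)\in E$. In case (ii) we have $j>1$, and the same argument gives $(v,y_{j-1})\in E$. In both cases $v\in N^-(Z_j)$.
\end{proof}

\section{Hardness results for DUF-digraphs}\label{sec:hard}

\subsection{Recognition}

\begin{theorem}\label{thm:rec}
It is NP-complete to decide whether a digraph is a DUF-digraph.
\end{theorem}
\begin{proof}
An ordering is a certificate. For hardness we reduce from {\sc Not-All-Equal 3-Sat}, which is NP-complete~\cite{Schaefer}. Write $u\non v$ when $(u,v)\notin E$. Call a triple $(u,v,w)$ of distinct vertices \emph{critical} if $u\non v\non w$ and $(u,w)\in E$. An ordering is a DUF-ordering if and only if, in each critical triple, $u$ and $w$ lie on the same side of $v$.

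We describe $G$ by its non-arcs. There is a vertex for each literal $\ell$, with $\ell\non\bar\ell$. Each clause $(\ell_1,\ell_2,\ell_3)$ has eight vertices of its own, $s_i$, $t_j$ and $w_{ij}$ for $i,j\in\{1,2\}$, and four labels
\[
\lambda_{11}=\ell_1,\qquad\lambda_{21}=\bar\ell_2,\qquad\lambda_{22}=\ell_3,\qquad\lambda_{12}=\bar\ell_3 .
\]
For all $i,j\in\{1,2\}$ and all literals $\ell$, put
\[
s_i\non t_j\non w_{ij}\non\lambda_{ij},\qquad s_{3-i}\non w_{ij},\qquad s_i\non\ell .
\]
All other ordered pairs are arcs.

We find the critical triples by considering their middle vertex. No non-arc enters $s_i$. The middle vertex $t_j$ gives only the triples $(s_i,t_j,w_{ij})$, because $s_{3-i}\non w_{ij}$. Since $s_1$ and $s_2$ have non-arcs to all literals, the only other critical triples are $(t_j,w_{ij},\lambda_{ij})$ and $(w_{ij},\lambda_{ij},\bar\lambda_{ij})$. So an ordering is a DUF-ordering if and only if, for every clause and all $i,j$,
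\begin{equation}\label{eq:chain}
s_i<t_j\iff w_{ij}<t_j\iff w_{ij}<\lambda_{ij}\iff\bar\lambda_{ij}<\lambda_{ij}.
\end{equation}

Given a DUF-ordering, declare $\ell$ true when $\bar\ell<\ell$. If all three literals of a clause were true, then~\eqref{eq:chain} would give $s_1<t_1<s_2<t_2<s_1$. If all were false, it would give the reverse cycle. So each clause has a true literal and a false literal.

Conversely, take an assignment with this property. In each clause, require $s_i<t_j$ if $\lambda_{ij}$ is true, and $t_j<s_i$ otherwise. This orients the four-cycle $s_1t_1s_2t_2$. The orientation is acyclic, since $\ell_1,\ell_2,\ell_3$ do not all have the same value. Now list the vertices in five groups:
\begin{enumerate}
\item the false literals;
\item the vertices $w_{ij}$ with a true label;
\item the vertices $s_i,t_j$ of all clauses, in an order that meets the requirements;
\item the vertices $w_{ij}$ with a false label;
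\item the true literals.
\end{enumerate}
All four inequalities in~\eqref{eq:chain} hold when $\lambda_{ij}$ is true, and all four fail when it is false. So this is a DUF-ordering.
\end{proof}

\subsection{Minimum absorbing set}

Deciding whether an undirected graph on $N$ vertices has a dominating set of size at most $k$ is NP-complete. Under ETH, it cannot be done in $f(k)N^{o(k)}$ time for any computable $f$~\cite{CHKX}.

\begin{theorem}\label{thm:abs}
The decision version of {\sc Absorbing-Set} is NP-complete on DUF-digraphs, even when a DUF-ordering is given. Under ETH, it has no $(1+\varepsilon)$-approximation algorithm running in $f(1/\varepsilon)\,n^{o(1/\varepsilon)}$ time for a computable $f$.
\end{theorem}
\begin{proof}
Let $H$ be an undirected graph on $N$ vertices, and let $1\le k\le N$. Take copies $\Omega,X_1,\dots,X_k$ of $V(H)$ and further vertices $y_i,y_i'$ for $i\in[1,k]$. Order them as
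\[
\Omega<y_1<y_1'<X_1<y_2<y_2'<X_2<\dots<y_k<y_k'<X_k .
\]
Besides the loops, $G$ has the following arcs:
\begin{itemize}
\item all arcs inside each of $\Omega,X_1,\dots,X_k$;
\item all arcs from $X_i$ to later vertices;
\item all arcs from $y_i$ and $y_i'$ to $X_i$;
\item all arcs from $\Omega$ to the vertices $y_i$ and $y_i'$;
\item an arc from $u\in\Omega$ to $x\in X_i$ when $u$ and $x$ are equal or adjacent in $H$.
\end{itemize}

We check the DUF property. Backward arcs lie inside the sets $\Omega,X_1,\dots,X_k$, each of which is complete and consecutive, so they satisfy it. Let $u<v<w$ with $(u,w)\in E$. If $u$ lies in some $X_i$ then $(u,v)\in E$, and if $v$ does then $(v,w)\in E$. Suppose that neither does. If $u\in\Omega$, then $(u,v)\in E$. Otherwise $u\in\{y_i,y_i'\}$ and $w\in X_i$ for some $i$. Then $v=y_i'$, and $(v,w)\in E$.

We have $N^+(y_i)=\{y_i\}\cup X_i$ and $N^+(y_i')=\{y_i'\}\cup X_i$. So for each $i$, an absorbing set contains a vertex of $X_i$ or contains both $y_i$ and $y_i'$. An absorbing set of size at most $k$ must therefore consist of exactly one vertex from each $X_i$. Any such choice absorbs all vertices outside $\Omega$, and it absorbs $\Omega$ exactly when the chosen vertices dominate $H$. Hence $G$ has an absorbing set of size at most $k$ if and only if $H$ has a dominating set of size at most $k$. Membership in NP is clear, so the first statement follows.

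With $\varepsilon=1/(k+1)$ we have $(1+\varepsilon)k<k+1$, so a $(1+\varepsilon)$-approximation decides the instance. Since $G$ has $O(N^2)$ vertices, the second statement follows from~\cite{CHKX}.
\end{proof}

\section{Comparability relations between classes}\label{sec:classes}

The reflexive interval digraphs form a proper subclass of $\F$. To see this, take six vertices with $a_v=b_v$ and $c_v=d_v$, where $(a_v,c_v)$ runs through
\[
(1,4),\ (2,5),\ (3,6),\ (4,1),\ (5,2),\ (6,3).
\]
The non-loop arcs go from each of the last three vertices to each of the first three, so the underlying graph is $K_{3,3}$. By~\cite{FHJ}, this is not the underlying graph of a reflexive interval digraph. More generally, Lemma~\ref{lem:order} shows that the underlying graphs of the members of $\F$ are exactly the incomparability graphs of intersections of two interval orders, that is, the trapezoid graphs.

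Some reflexive DUF-digraphs lie outside $\F$. Indeed, there is a DUF-digraph without a kernel~\cite{FHJ}, whereas every member of $\F$ has one by Lemma~\ref{lem:exists}.

\section{Conclusion}\label{sec:conc}

On reflexive interval digraphs, all the problems considered in~\cite{FHJ} can be solved in time linear in the size of the adjacency lists, even with weights. Our algorithms avoid the recognition problem for this class and do not solve it, since the representation from Theorem~\ref{thm:rep} need not be an interval representation. We do not know whether reflexive interval digraphs can be recognized in linear time.

The algorithms of Section~\ref{sec:duf} use a DUF-ordering, which is NP-hard to find by Theorem~\ref{thm:rec}. It would be interesting to know whether a minimum kernel of a DUF-digraph can be found in polynomial time when no ordering is supplied.

\end{document}
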